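\documentclass[aps,prl,10pt,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Ew}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Turning drag into thrust:\\ Exact swimming criterion and spontaneous propulsion in a quantum fluid of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical impurity has been observed to move against a two-dimensional superflow of light, an effect attributed to the recoil from shed vortex pairs. We replace the point-vortex estimate behind this interpretation with results that hold for the full nonlinear fluid-impurity model at all propagation distances. The direction of motion is set by an effective mass $M$, which is negative when the two cross-phase-modulation coefficients have opposite signs. An impurity launched with its equilibrium density hole never moves upstream if $M>0$, the sign assumed in that estimate. If $M<0$, it moves upstream forever at a nonzero mean speed, whatever its size, its strength, and the flow velocity. A sharp transition then occurs when $|M|$ equals the hydrodynamic added mass $m$. For $|M|>m$, the mean swimming speed in a slow flow is $m/(|M|-m)$ times the flow velocity. For $|M|<m$, an arbitrarily slow flow triggers exponential acceleration up to a speed bounded below independently of the flow. A simple optical-pumping model gives $M<0$ in the conditions of the experiment, and we derive a sum rule that can test this.
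\end{abstract}

\maketitle

A body that advances against a current needs a source of energy. Living fish use their muscles, and a dead trout can use the vortices shed by an obstacle placed ahead of it~\cite{Beal}. Active matter offers a third route, in which the interactions themselves break the action-reaction principle~\cite{Ivlev,Fruchart}. If one object attracts another but is repelled by it, the pair accelerates as a whole. In optics, such a diametric drive has been obtained with opposite dispersions~\cite{Wimmer} and with asymmetric nonlinear couplings~\cite{Ma}.

Which of these routes are open in a superfluid? A passive obstacle feels a drag when it emits vortices~\cite{Frisch} or sound~\cite{Astra}, and simulations show that a massive object slows down when it nucleates a vortex ring~\cite{Winiecki}. Rigorous results on ballistic motion and friction exist for a particle coupled to a linearized three-dimensional condensate~\cite{Frohlich}. Propulsion has been predicted for bodies that change shape~\cite{Saito} or are heated on one side~\cite{Kolmakov}, and negative drag has been predicted in driven-dissipative condensates~\cite{Wouters}.

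Paraxial fluids of light~\cite{Review} have produced two contrasting observations. In a photorefractive crystal, a mobile impurity is carried downstream~\cite{Michel}. In a rubidium vapor, Baker-Rasooli \textit{et al.}\ found that it moves upstream while shedding vortex pairs~\cite{Source} (see also Ref.~\cite{Companion} on the critical velocity). They modeled it as a rigid particle of positive mass coupled to the nonlinear Schr\"odinger (NLS) equation, and estimated the force from point vortices and a stationary Bernoulli law. This gave a constant upstream acceleration with a fitted prefactor, provided the Mach number $\beta$ exceeds both the critical value for shedding and $\sqrt2\xi/\sigma$. Here $\xi$ is the healing length and $\sigma$ the impurity radius.

In this work, we analyze the same particle-NLS model without approximating the force, and we allow its mass to have either sign. For a positive mass, we show that shedding cannot sustain upstream motion. For a negative mass, we prove that upstream motion is permanent and needs no threshold in velocity or size. We compute its mean speed in a slow flow and locate exactly a transition to spontaneous propulsion. The idea that a negative mass converts a drag into a thrust belongs to the diametric drive~\cite{Wimmer}, and the mapping of nonreciprocal forces onto rescaled masses is also known~\cite{Ivlev}. What is new, to our knowledge, is the classification of the resulting motion in a nonlinear superfluid and its application to this experiment.

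The fluid and impurity beams obey
\begin{align}
i\partial_zE&=\Big[-\frac{\nabla^2}{2k_0}+g_{\rm ff}|E|^2+g_{\rm fi}|E_{\rm i}|^2\Big]E,\nonumber\\
i\partial_zE_{\rm i}&=\Big[-\frac{\nabla^2}{2k_{\rm i}}+g_{\rm ii}|E_{\rm i}|^2+g_{\rm if}|E|^2\Big]E_{\rm i}.
\label{beams}
\end{align}
The fluid is stable ($g_{\rm ff}>0$) and is repelled by the potential $V=g_{\rm fi}|E_{\rm i}|^2$ ($g_{\rm fi}>0$). Reference~\cite{Source} takes the two cross-phase-modulation coefficients $g_{\rm fi}$ and $g_{\rm if}$ to be equal. We leave $g_{\rm if}\neq0$ free. We measure the density in units of its incoming value $\rho_0$, the time $t$ (that is, $z$) in units of $1/(g_{\rm ff}\rho_0)$, and lengths in units of $\sqrt2\xi$. The speed of sound is then 1 and the flow velocity is $\beta>0$.

Let $X(t)$ be the laboratory position of the impurity along the flow, with $X(0)=\dot X(0)=0$. Upstream motion means $\dot X<0$. We work in the rest frame of the incoming fluid and denote by $\ee$ the unit vector pointing upstream. In this frame the impurity is at $q\ee$, with $q=\beta t-X$, and its velocity is $U=\beta-\dot X$. Assuming, as in Ref.~\cite{Source}, that it keeps its shape, we obtain [see Supplemental Material (SM)]
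\begin{align}
i\partial_t\psi&=\big[-\tfrac12\nabla^2+V(\rr-q\ee)+\rho-1\big]\psi,\label{nls}\\
M\dot U&=\int d^2\rr\,\rho\,\partial_eV(\rr-q\ee),\label{newton}
\end{align}
where $\rho=|\psi|^2$, $\psi\to1$ at infinity, $\partial_e=\ee\cdot\nabla$, and
\begin{equation}
M=\frac{k_{\rm i}}{k_0}\,\frac{g_{\rm ff}}{g_{\rm if}}\int d^2\rr\,V.
\label{mass}
\end{equation}
The potential $V\ge0$ is any nonzero, smooth, radial, rapidly decaying function. Equation~\eqref{mass} determines the prefactor that was fitted in Ref.~\cite{Source}, where the positive fitted value corresponds to $M>0$.

There is a physical reason to consider $M<0$. Suppose that both beams interact through a single material variable, such as an optically pumped ground-state population. Its change is $b_{\rm f}|E|^2+b_{\rm i}|E_{\rm i}|^2$, and beam $j$ feels $a_j$ times this change. Then $g_{jk}=a_jb_k$, so that
\begin{equation}
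g_{\rm fi}\,g_{\rm if}=g_{\rm ff}\,g_{\rm ii}.
\label{rank}
\end{equation}
A self-focusing impurity ($g_{\rm ii}<0$) therefore has $g_{\rm if}<0$ and $M<0$. It repels the fluid but is attracted by it, and the medium supplies the missing momentum. If the medium defocuses both beams, the same relation gives $M>0$.

We now turn to the dynamics. Let $n(\rr)$ be the ground-state density around an impurity at rest. We write $\psi=\sqrt n\,w$ and $\delta\rho=\rho-n$, with $n$ centered on the moving impurity. The energy of the fluid above its ground state, which we call the wake energy, is
\begin{equation}
\Ew=\frac12\int d^2\rr\,\big(n|\nabla w|^2+\delta\rho^2\big)\ge0.
\label{wake}
\end{equation}
It includes vortices, sound, and the backflow around the impurity. Let $W=\Ew(0)$, and let $p=\int\ee\cdot\jj$ be the upstream momentum of the fluid, with $\jj=\im(\bar\psi\nabla\psi)$. The conservation laws read
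\begin{equation}
\Ew-W=\tfrac12M(\beta^2-U^2),\qquad p-p(0)=M\dot X.
\label{cons}
\end{equation}
We consider two preparations, both with $p(0)=0$. In a \textit{relaxed launch}, the equilibrium hole is imprinted on the input beam, so that $\psi(0)=\sqrt n$ and $W=0$. In a \textit{sudden entry}, $\psi(0)=1$ and $W\le\frac12\int V^2$.

For $M>0$, Eqs.~\eqref{wake} and~\eqref{cons} impose a speed limit for any initial state:
\begin{equation}
-\dot X\le\sqrt{\beta^2+2W/M}-\beta.
\label{limit}
\end{equation}
After a relaxed launch, the impurity never moves upstream. More generally, it can do so only while $\Ew<W$, that is, while the fluid holds less energy than it did initially. The limit is attained by time-reversed solutions, in which the impurity absorbs a wake prepared in advance (see SM). This is the analogue of the dead trout. The constant upstream acceleration estimated in Ref.~\cite{Source} eventually violates Eq.~\eqref{limit}, so it cannot be sustained in the model from which it was derived.

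For $M<0$, the conclusion is reversed. After a relaxed launch, $U^2\ge\beta^2$, so $U$ stays positive and
\begin{equation}
-\dot X=\sqrt{\beta^2+2\Ew/|M|}-\beta\ge0.
\label{swim}
\end{equation}
Vortices and sound thus contribute to the swimming speed only through their energy. Equation~\eqref{swim} alone would allow the impurity to reabsorb its wake and stop for good. We prove in the SM that this never happens. For every $V$, every $M<0$, and every $\beta>0$, there is a constant $c>0$ such that
\begin{equation}
X(t)\le-c\,(t-1)\quad\text{for all }t\ge0.
\label{forever}
\end{equation}
A relaxed impurity therefore swims upstream if and only if $M<0$.

The speed is controlled by the added mass of the density hole,
\begin{equation}
m=\max_\chi\int d^2\rr\,\big[2(n-1)\partial_e\chi-n|\nabla\chi|^2\big].
\label{added}
\end{equation}
This static quantity depends only on $V$ and satisfies $m\ge\frac12\int(1-n)^2$. Consider a relaxed launch with $M>0$ or $M<-m$. For all sufficiently small $\beta$, we prove that $|\dot X|\le C\beta$ at all times and that
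\begin{equation}
\limsup_{t\to\infty}\left|\frac{X(t)}{t}-\frac{m\beta}{M+m}\right|\le C\beta^2,
\label{heavy}
\end{equation}
where $C$ depends only on $V$ and $M$. This law has no adjustable parameter and holds at any impurity strength. It gives a downstream drift for $M>0$ and an upstream drift for $M<-m$. Its coefficient diverges as $M\to-m$.

Beyond this point, for $-m<M<0$, propulsion becomes spontaneous. There are constants $u_0,\Gamma,c_0>0$, depending on $V$ and $M$ but \textit{not on $\beta$}, with the following properties for any relaxed launch with $0<\beta<u_0/4$. First,
\begin{equation}
U(t)\ge\frac{2|M|\beta}{m-|M|}\big(e^{\Gamma t}-1\big)
\label{light}
\end{equation}
until $U$ reaches $u_0$, which happens no later than
\begin{equation}
t_*=\frac1\Gamma\ln\Big[1+\frac{(m-|M|)u_0}{2|M|\beta}\Big].
\label{tstar}
\end{equation}
Second, $U$ never stays below $u_0$ for longer than $2t_*$. Third,
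\begin{equation}
\liminf_{t\to\infty}\frac{-X(t)}{t}\ge\frac{c_0}{1+t_*}.
\label{lightmean}
\end{equation}
The transition is therefore sharp. As $\beta\to0$, the largest upstream speed tends to zero if $|M|>m$, and stays above $3u_0/4$ if $|M|<m$. In the second case, the flow only seeds the motion and selects its direction. By Eq.~\eqref{mass}, the transition occurs at $-g_{\rm if}/g_{\rm ff}=(k_{\rm i}/k_0)\int V/m$. The instability is a hydrodynamic relative of the runaway of a classical extended charge with negative bare mass~\cite{Moniz}.

The experiment~\cite{Source} is closer to a sudden entry, which radiates a sound pulse. Equation~\eqref{cons} still applies at any strength. For $M<0$ and $W<|M|\beta^2/2$, it shows that the impurity moves upstream exactly when $\Ew>W$. For a weak potential of amplitude $V_0$, the whole trajectory follows from linear response, as used for the entrance transient of a fixed obstacle in Ref.~\cite{Larre}. At fixed $M$ and $t$, we find
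\begin{multline}
MX(t)=t^3\!\int\!\frac{d^2\mathbf k}{(2\pi)^2}\,|\hat V|^2\,\frac{k^2k_e}{2\omega}\\
\times\big[h\big((\omega-\beta k_e)t\big)-h\big((\omega+\beta k_e)t\big)\big]+O(V_0^3).
\label{weak}
\end{multline}
Here $\hat V$ is the Fourier transform of $V$, $k_e=\mathbf k\cdot\ee$, $\omega=k\sqrt{1+k^2/4}$, and $h(x)=(x-\sin x)/x^3$. Although the force exerted by each mode oscillates, this integrand is nowhere negative (see SM). The leading displacement thus has the sign of $M$ for every $t>0$, every $\beta>0$, and every profile.

We finally compare with the observations. In Ref.~\cite{Source}, the coupling is attributed to optical pumping, and the impurity beam is detuned so as to self-focus. These are the conditions under which Eq.~\eqref{rank} gives $M<0$. The measured momentum points the same way. The fluid is reported to gain upstream momentum while the impurity also moves upstream, and $p=M\dot X$ allows this only for $M<0$. In particular, a pair of separation $d\gg1$ whose central jet points upstream carries $p\simeq2\pi d$. Its contribution to $\dot X$ is $2\pi d/M$, which is a drag if $M>0$.

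These are indications only. The measured momentum is a proxy built from $\sqrt\rho\,\mathbf v$, and Eq.~\eqref{rank} omits the coherent, reciprocal part of the atomic response. A direct test is available. Let $\rho_{\rm ref}$ be the output density obtained from the same input with the impurity beam off. With $x$ the laboratory coordinate along the flow,
\begin{equation}
\int d^2\rr\,x\,(\rho-\rho_{\rm ref})=-MX.
\label{sum}
\end{equation}
This sum rule is exact for Eqs.~\eqref{beams}, even with finite beams and a deforming impurity. The two centroids shift in the same direction if and only if $M<0$.

In summary, within the rigid-impurity model, sustained upstream swimming from a relaxed launch is equivalent to opposite signs of the two cross couplings. It requires no critical velocity, and it becomes spontaneous when $|M|$ falls below the added mass. Our results neglect absorption and, except for Eq.~\eqref{sum}, deformation of the impurity. They do not exclude upstream motion, within the limit~\eqref{limit}, of a strong positive-mass impurity after a sudden entry. The slow-flow speed at $M=-m$ and the ultimate speed in the spontaneous regime remain open.

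\begin{thebibliography}{99}
\bibitem{Beal} D. N. Beal, F. S. Hover, M. S. Triantafyllou, J. C. Liao, and G. V. Lauder, J. Fluid Mech. \textbf{549}, 385 (2006).
\bibitem{Ivlev} A. V. Ivlev \textit{et al.}, Phys. Rev. X \textbf{5}, 011035 (2015).
\bibitem{Fruchart} M. Fruchart and V. Vitelli, arXiv:2602.11111.
\bibitem{Wimmer} S. Batz and U. Peschel, Phys. Rev. Lett. \textbf{110}, 193901 (2013); M. Wimmer \textit{et al.}, Nat. Phys. \textbf{9}, 780 (2013).
\bibitem{Ma} J. Ma \textit{et al.}, \textit{Breaking the action-reaction principle of light interactions under a stroboscopic nonlinearity}, Laser Photonics Rev. (2023).
\bibitem{Frisch} T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett. \textbf{69}, 1644 (1992).
\bibitem{Astra} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{Winiecki} T. Winiecki and C. S. Adams, Europhys. Lett. \textbf{52}, 257 (2000).
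\bibitem{Frohlich} J. Fr\"ohlich and Z. Gang, arXiv:1302.0429 and arXiv:1311.6377.
\bibitem{Saito} H. Saito, arXiv:1505.06854.
\bibitem{Kolmakov} G. V. Kolmakov and I. S. Aranson, Phys. Rev. Research \textbf{3}, 013188 (2021).
\bibitem{Wouters} M. Van Regemortel and M. Wouters, Phys. Rev. B \textbf{89}, 085303 (2014).
\bibitem{Review} Q. Glorieux \textit{et al.}, Adv. At. Mol. Opt. Phys. \textbf{74}, 157 (2025).
\bibitem{Michel} C. Michel \textit{et al.}, Nat. Commun. \textbf{9}, 2108 (2018).
\bibitem{Source} M. Baker-Rasooli, T. Aladjidi, T. D. Ferreira, A. Bramati, M. Albert, P.-\'E. Larr\'e, and Q. Glorieux, Phys. Rev. Lett. \textbf{136}, 223401 (2026). Our comparisons refer to the preprint, arXiv:2512.09028.
\bibitem{Companion} T. Aladjidi \textit{et al.}, arXiv:2609.03948 (full text not consulted).
\bibitem{Moniz} E. J. Moniz and D. H. Sharp, Phys. Rev. D \textbf{15}, 2850 (1977).
\bibitem{Larre} P.-\'E. Larr\'e and I. Carusotto, Phys. Rev. A \textbf{91}, 053809 (2015).
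\bibitem{Bethuel} F. B\'ethuel and J.-C. Saut, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{70}, 147 (1999).
\bibitem{Lassoued} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{Maris} M. Mari\c{s}, Ann. Math. \textbf{178}, 107 (2013).
\bibitem{GSS} M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. \textbf{74}, 160 (1987).
\end{thebibliography}

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental material}\end{center}

\section{Equations of motion}

Integrals without a measure run over the transverse plane, and $\|\cdot\|_a$ is the $L^a$ norm.

Ehrenfest's theorem applied to the second of Eqs.~\eqref{beams} gives, in laboratory coordinates and dimensional units,
\begin{equation}
k_{\rm i}\frac{d^2X}{dz^2}=-g_{\rm if}\frac{\int|E_{\rm i}|^2\partial_x|E|^2}{\int|E_{\rm i}|^2}
=\frac{g_{\rm if}}{\int V}\int|E|^2\partial_xV.
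\label{ehrenfest}
\end{equation}
The self-interaction drops out because $\int|E_{\rm i}|^2\partial_x|E_{\rm i}|^2=0$, and $\int V$ is conserved. The constant fitted in Ref.~\cite{Source} is therefore $\alpha=g_{\rm if}/\int V$. In reduced units, Eq.~\eqref{ehrenfest} becomes $M\ddot X=\int\rho\,\partial_xV$, with $M$ given by Eq.~\eqref{mass}.

For a finite fluid beam, the same theorem gives
\begin{equation}
\frac{d^2}{dt^2}\int x\rho=-\int\rho\,\partial_xV=-M\ddot X.
\end{equation}
The reference beam has the same initial data and feels no force. Subtracting its moment and integrating twice proves Eq.~\eqref{sum}.

Freezing the shape of $V$ and passing to the frame of a uniform incoming fluid gives Eqs.~\eqref{nls} and~\eqref{newton}. We consider smooth solutions that are symmetric about the flow axis and for which $\psi-1$ and its derivatives decay rapidly. This is the usual setting: the two-dimensional defocusing equation is globally well posed in $1+H^1$~\cite{Bethuel}, and the impurity adds only a smooth bounded potential and an ordinary differential equation. We check below that neither $U$ nor $\Ew$ can diverge in finite time.

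\section{Wake energy}

The energy of the fluid is
\begin{equation}
H_{\rm f}[\psi]=\int\big[\tfrac12|\nabla\psi|^2+\tfrac12(\rho-1)^2+V(\rr-q\ee)\rho\big].
\end{equation}
Equations~\eqref{nls} and~\eqref{newton} give
\begin{align}
\dot H_{\rm f}&=-U\int\rho\,\partial_eV=-MU\dot U,\nonumber\\
\dot p&=-\int\rho\,\partial_eV=-M\dot U.
\label{rates}
\end{align}

The ground state $f=\sqrt n$ minimizes $H_{\rm f}$ and solves $\frac12\nabla^2f=(V+f^2-1)f$. We use its standard properties: it is radial, $1-f$ decays rapidly, and the maximum principle gives $0<n_0\le n\le1$ for some constant $n_0$.

We follow the splitting of Ref.~\cite{Lassoued}. For $\psi=fw$ and $\nu=|w|^2-1$,
\begin{equation}
|\nabla\psi|^2=|\nabla f|^2+n|\nabla w|^2+\nabla f\cdot\nabla(f\nu).
\end{equation}
Half of the last term integrates to $-\int n\nu(V+n-1)$. This cancels the terms linear in $\nu$ in the potential energy. Since $n\nu=\delta\rho$, we obtain $H_{\rm f}[\psi]-H_{\rm f}[f]=\Ew$, and Eqs.~\eqref{rates} integrate to Eq.~\eqref{cons}.

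For a sudden entry, $H_{\rm f}[1]=\int V$, while
\begin{equation}
H_{\rm f}[f]\ge\int\big[\tfrac12(n-1)^2+Vn\big]\ge\int\big(V-\tfrac12V^2\big).
\end{equation}
Hence $W\le\frac12\int V^2$.

From now on we write $s=\sqrt{2\Ew}$, so that $\|\delta\rho\|_2\le s$ and $\|\sqrt n\,\nabla w\|_2\le s$. Radial symmetry gives $\int n\,\partial_eV=0$, and therefore
\begin{equation}
|M\dot U|\le\|\partial_eV\|_2\,s.
\label{force}
\end{equation}
With Eq.~\eqref{cons}, this shows that $U$ and $s$ grow at most exponentially.

The current $\jj=n\im(\bar w\nabla w)$ satisfies $|\jj|\le\sqrt\rho\,\sqrt n\,|\nabla w|$. Applying the Cauchy-Schwarz inequality twice, we get for any vector field $\mathbf G$
\begin{equation}
\Big|\int\mathbf G\cdot\jj\Big|\le s\Big(\int n|\mathbf G|^2+s\|\mathbf G\|_4^2\Big)^{1/2}.
\label{current}
\end{equation}

\section{Added mass and backflow}

The maximizer $\chi$ in Eq.~\eqref{added} is the backflow potential of the hole. Its Euler-Lagrange equation is
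\begin{equation}
\nabla\cdot\mathbf B=0,\qquad\mathbf B=n(\ee-\nabla\chi),
\label{B}
\end{equation}
and $m=\int n|\nabla\chi|^2=\int(n-1)\partial_e\chi$. Since $n$ is radial and tends rapidly to 1, $\chi$ is a smooth dipole field, with $\chi=O(1/r)$ and $\nabla\chi=O(1/r^2)$.

Replacing $n|\nabla\chi|^2$ by $|\nabla\chi|^2$ in Eq.~\eqref{added} can only lower the maximum. The new maximum is $\int d^2\mathbf k\,(2\pi)^{-2}|\widehat{n-1}|^2k_e^2/k^2$. By radial symmetry, this gives $m\ge\frac12\int(1-n)^2>0$.

Because $\chi$ is not square integrable, we truncate it smoothly at a large radius $R$ and call the result $\chi_R$. The error
\begin{equation}
\epsilon=\|\nabla(\chi-\chi_R)\|_2+\|\nabla(\chi-\chi_R)\|_4
\end{equation}
tends to zero as $R\to\infty$, and we always take $\epsilon\le1$. With $\chi_R$ centered on the impurity, we define
\begin{equation}
A(t)=\int\chi_R\,\delta\rho,\qquad|A|\le\|\chi_R\|_2\,s.
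\label{A}
\end{equation}
The continuity equation $\partial_t\rho=-\nabla\cdot\jj$ gives the exact identity
\begin{equation}
\dot A=\int\nabla\chi_R\cdot\jj-m_RU-U\int\delta\rho\,\partial_e\chi_R.
\label{Adot}
\end{equation}
Here $m_R=\int n\,\partial_e\chi_R=\int(n-1)\partial_e\chi_R$, so that $|m_R-m|\le\epsilon\|n-1\|_2$. We take $R$ large enough that $m_R\ge m/2$.

\section{Impurity motion: Arbitrary flow velocity}

We first prove Eq.~\eqref{forever}. Consider a relaxed launch with $M<0$. By Eq.~\eqref{swim}, we can write
\begin{equation}
U=\beta\cosh\vartheta,\qquad s=\sqrt{|M|}\,\beta\sinh\vartheta,
\end{equation}
with $\vartheta\ge0$ continuous. Wherever $\vartheta>0$, Eq.~\eqref{force} gives
\begin{equation}
|\dot\vartheta|\le\Omega,\qquad\Omega=\|\partial_eV\|_2/\sqrt{|M|}.
\label{lip}
\end{equation}

Suppose that $s\le s_0\le1$ throughout a time interval of unit length. On this interval, $\beta\le U\le U_1=(\beta^2+1/|M|)^{1/2}$. We integrate Eq.~\eqref{Adot} over the interval and use Eqs.~\eqref{current} and~\eqref{A} to obtain
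\begin{multline}
\tfrac12m\beta\le s_0\big[2\|\chi_R\|_2+\|\nabla\chi_R\|_4\\
+(1+U_1)\|\nabla\chi_R\|_2\big].
\end{multline}
The bracket does not depend on $s_0$ or on the interval. We fix $s_0>0$ small enough that this inequality is false.

Every unit interval then contains a time at which $s>s_0$. At that time $\vartheta>\vartheta_0$, where $\sinh\vartheta_0=s_0/(\sqrt{|M|}\beta)$. By Eq.~\eqref{lip}, $\vartheta\ge\vartheta_0/2$ on a subinterval of length at least $\tau_0=\min\{1/2,\vartheta_0/(2\Omega)\}$. Since $-\dot X=\beta(\cosh\vartheta-1)\ge0$, the impurity advances upstream by at least
\begin{equation}
c=\beta\tau_0\big[\cosh(\vartheta_0/2)-1\big]>0
\end{equation}
in every unit interval. This proves Eq.~\eqref{forever}. No assumption was made on the presence or absence of vortices.

We next show that the limit~\eqref{limit} is attained. Take $M>0$ and a relaxed launch at velocity $\beta'$. By Eq.~\eqref{Adot}, $s$ cannot vanish identically on an initial interval. There is thus a time $T$ at which $\beta:=U(T)$ lies in $(0,\beta')$. Reverse time from $T$, conjugate $\psi$, and reflect along $\ee$. The resulting solution starts at velocity $\beta$ with $W=\frac12M(\beta'^2-\beta^2)$. It reaches $\Ew=0$ and $U=\beta'$ at time $T$, which is equality in Eq.~\eqref{limit}.

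\section{Momentum of a weak wake}

The key estimate is that the momentum of a low-energy wake is carried by the backflow, up to a quadratic error. There are constants $K$ and $s_*\in(0,1]$, depending only on $V$, such that
\begin{equation}
\Big|p-\int\nabla\chi\cdot\jj\Big|\le Ks^2\quad\text{whenever }s\le s_*.
\label{key}
\end{equation}

A small energy does not prevent $w$ from vanishing at some points. We therefore smooth $w$ before introducing a phase, a device familiar from the theory of traveling waves~\cite{Maris}. Let $w_1$ be the convolution of $w$ with a fixed smooth nonnegative kernel of unit integral, supported in the unit disk. In this section, $C$ denotes constants that depend only on $V$.

Since $n\ge n_0$, we have $\|\nabla w\|_2\le Cs$ and $\||w|-1\|_2\le\||w|^2-1\|_2\le Cs$. The elementary convolution inequalities then give
\begin{equation}
\|w-w_1\|_2+\|\nabla w_1\|_2+\|\nabla w_1\|_\infty\le Cs.
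\end{equation}
The function $|w_1|-1$ thus has $L^2$ norm and Lipschitz constant at most $Cs$. Comparing its value at any point with its average over the surrounding unit disk shows that $\||w_1|-1\|_\infty\le Cs$. We choose $s_*$ so that this is at most $1/2$.

It follows that $w_1=|w_1|e^{i\theta}$, with a single-valued phase $\theta$ that can be chosen to decay rapidly. Moreover, $\|\nabla\theta\|_2\le Cs$ and $\||w_1|^2-1\|_2\le Cs$. Direct expansion gives
\begin{multline}
\im(\bar w\nabla w)=\nabla\big[\theta+\im(\bar w_1w)\big]+(|w_1|^2-1)\nabla\theta\\
+\im\big[(\bar w-\bar w_1)\nabla(w+w_1)\big].
\label{decomp}
\end{multline}
By the definition of $\mathbf B$,
\begin{equation}
p-\int\nabla\chi\cdot\jj=\int\mathbf B\cdot\im(\bar w\nabla w).
\end{equation}
The first term of Eq.~\eqref{decomp} is the gradient of a rapidly decaying function. It does not contribute, because $\mathbf B$ is bounded and divergence free. Each of the other two terms is a product of two factors with $L^2$ norm at most $Cs$. This proves Eq.~\eqref{key}.

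For a relaxed launch, $p=M(\beta-U)$. Equation~\eqref{current} also gives $|\int\nabla(\chi-\chi_R)\cdot\jj|\le\epsilon s$ for $s\le1$. Inserting these relations and Eq.~\eqref{key} into Eq.~\eqref{Adot}, we find for $s\le s_*$
\begin{gather}
\dot A=M\beta-(M+m)U+\mathcal R,\label{balance}\\
|\mathcal R|\le C(s+\epsilon)(s+|U|).\label{rem}
\end{gather}
The constant $C$ is independent of $R$.

\section{Impurity motion: Slow flow}

In this section the launch is relaxed. Constants may depend on $V$ and $M$, but not on $\beta$ or $t$.

We first show that
\begin{equation}
s+|U|\le C\beta\quad\text{for all }t
\label{apriori}
\end{equation}
when $\beta$ is small and either $M>0$ or $M<-m$. For $M>0$, this follows directly from Eq.~\eqref{cons}. For $M<0$, Eq.~\eqref{swim} gives $U\ge\beta$ and $s\le\sqrt{|M|}\,U$. As long as $s\le s_*$, Eqs.~\eqref{current} and~\eqref{key} give
\begin{equation}
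|M|(U-\beta)=p\le\sqrt m\,s+C_1s^2.
\end{equation}
Dividing by $|M|$, we obtain
\begin{equation}
\gamma U\le\beta+C_1U^2,\qquad\gamma=1-\sqrt{m/|M|},
\label{trap}
\end{equation}
where $0<\gamma<1$ if $M<-m$. Take $\beta<\gamma^2/(4C_1)$ and $2\sqrt{|M|}\beta/\gamma\le s_*$. If $U$, which starts at $\beta$, ever reached $2\beta/\gamma$, Eq.~\eqref{trap} would give $\beta\le4C_1\beta^2/\gamma^2$. This contradicts our choice of $\beta$. Hence $U<2\beta/\gamma$ at all times, which proves Eq.~\eqref{apriori} and $|\dot X|\le C\beta$.

We now average Eq.~\eqref{balance} over $[0,t]$. The mean of $U$ is $\beta-X/t$, and $A(0)=0$. Equations~\eqref{A}, \eqref{rem}, and~\eqref{apriori} give
\begin{equation}
\Big|(M+m)\frac Xt-m\beta\Big|\le C\beta\Big(\beta+\epsilon+\frac{\|\chi_R\|_2}{t}\Big).
\end{equation}
Letting $t\to\infty$ and then $R\to\infty$ proves Eq.~\eqref{heavy}.

It remains to treat $-m<M<0$. Here $D=-A$ serves as a monotone functional, in the spirit of the instability argument of Ref.~\cite{GSS}. Set $\mu=m-|M|>0$. Since $s\le\sqrt{|M|}\,U$, Eq.~\eqref{rem} becomes $|\mathcal R|\le C_2(U+\epsilon)U$. We fix $R$ so that $\epsilon\le\mu/(4C_2)$ and define
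\begin{gather}
u_0=\min\Big\{\frac{\mu}{4C_2},\frac{s_*}{\sqrt{|M|}}\Big\},\nonumber\\
\Lambda=\sqrt{|M|}\,\|\chi_R\|_2,\qquad\Gamma=\frac{\mu}{2\Lambda}.
\end{gather}
None of these depends on $\beta$. Whenever $U\le u_0$, we have $s\le s_*$, $|\mathcal R|\le\mu U/2$, and $|D|\le\Lambda U$. Equation~\eqref{balance} then gives
\begin{equation}
\dot D\ge|M|\beta+\tfrac12\mu U\ge|M|\beta+\Gamma|D|.
\label{growth}
\end{equation}
Starting from $D(0)=0$, we get $\Lambda U\ge D\ge|M|\beta(e^{\Gamma t}-1)/\Gamma$ until $U$ reaches $u_0$. This proves Eqs.~\eqref{light} and~\eqref{tstar}.

On any later interval where $U\le u_0$, $D$ increases according to Eq.~\eqref{growth} and remains in $[-\Lambda u_0,\Lambda u_0]$. The length of such an interval is therefore at most
\begin{equation}
\int_{-\Lambda u_0}^{\Lambda u_0}\frac{dD}{|M|\beta+\Gamma|D|}=2t_*.
\end{equation}

Finally, Eq.~\eqref{force} implies $|\dot U|\le\Omega U$. After any time at which $U\ge u_0$, we thus have $U\ge u_0/2$ for a duration $\tau=(\ln2)/\Omega$. During that time $-\dot X\ge u_0/4$, because $\beta<u_0/4$. Every interval of length $2t_*+1+\tau$ contains such an episode, and $X$ never increases. Hence
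\begin{equation}
\liminf_{t\to\infty}\frac{-X}{t}\ge\frac{u_0\tau}{4(2t_*+1+\tau)},
\end{equation}
which proves Eq.~\eqref{lightmean}.

\section{Sudden entry of a weak impurity}

Let $V$ be $V_0$ times a fixed profile, with $M$ fixed and $\psi(0)=1$. The field $u=\psi-1$ obeys
\begin{multline}
i\partial_tu=-\tfrac12\nabla^2u+u+\bar u+V(1+u)\\
+u^2+2|u|^2+|u|^2u.
\end{multline}
On a bounded time interval, the linear flow is bounded on the Sobolev algebra $H^2$. Duhamel's formula then gives $u=O(V_0)$ in $H^2$, and Eq.~\eqref{newton} gives $q=\beta t+O(V_0^2)$. A second use of Duhamel's formula gives $\rho=1+\rho_1+O(V_0^2)$ in $H^2$, where
\begin{equation}
(\partial_t^2+\omega^2)\hat\rho_1=-k^2\hat Ve^{-i\beta k_et}
\end{equation}
with zero initial data. The solution is
\begin{equation}
\hat\rho_1=-k^2\hat V\int_0^td\tau\,\frac{\sin\omega\tau}{\omega}\,e^{-i\beta k_e(t-\tau)}.
\end{equation}
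Since $\ddot X=-\dot U$, Parseval's identity gives, up to $O(V_0^3)$,
\begin{equation}
M\ddot X=\int\!\frac{d^2\mathbf k}{(2\pi)^2}|\hat V|^2\frac{k^2k_e}{\omega}\int_0^t\!d\tau\,\sin(\omega\tau)\sin(\beta k_e\tau).
\end{equation}
We write the product of sines as half a difference of cosines and integrate twice in time, using
\begin{equation}
\int_0^td\tau\,\tfrac12(t-\tau)^2\cos(a\tau)=t^3h(at).
\end{equation}
This yields Eq.~\eqref{weak}.

The sign follows from the classical Cusa-Huygens inequality. The function $h$ is even, and
\begin{equation}
h'(x)=-\frac{2+\cos x}{x^4}\,G(x),\qquad G(x)=x-\frac{3\sin x}{2+\cos x}.
\end{equation}
We have $G(0)=0$ and $G'(x)=(1-\cos x)^2/(2+\cos x)^2$. Thus $G>0$ for $x>0$, and $h$ decreases strictly with $|x|$. For $k_e>0$, we have $|\omega-\beta k_e|<\omega+\beta k_e$, so the bracket in Eq.~\eqref{weak} is positive. For $k_e<0$, both the bracket and the prefactor change sign. The integral is therefore strictly positive for all $t>0$ and $\beta>0$.

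For $\beta>1$, the normalization $\int_{-\infty}^\infty h\,dx=\pi/2$ shows that the leading term of Eq.~\eqref{weak} behaves at long times as $X\simeq Ft^2/(2M)$, where
\begin{equation}
F=\frac\pi\beta\int\frac{d^2\mathbf k}{(2\pi)^2}\,k^2|\hat V|^2\,\delta(\omega-\beta k_e)
\end{equation}
is the known Cherenkov drag~\cite{Astra}. For $M<0$, sound emission therefore adds to the thrust.

\end{document}
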